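\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\title{Formality of algebraic $K$-theory, Massey products, and Parshin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bKH}{\mathbf{KH}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\IDR}{\mathbf{IDR}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Li}{Li}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
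\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{ddd}[equation]{Definition}
\newtheorem{kor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We show that every class of infinite order in the higher $K$-theory of a regular quasi-projective scheme $X$ obstructs the formality of the $K$-theory ring spectrum of some smooth projective $X$-scheme. As a consequence, Parshin's conjecture is equivalent to a $K$-theoretic analogue of the formality theorem of Deligne, Griffiths, Morgan and Sullivan. This analogue fails over $\Z$ and over every field which is not algebraic over a finite field. We also use the multiplicative Beilinson regulator to exhibit essential Massey products of units of every length $n\ge3$. It follows that a field of characteristic zero has formal $K$-theory if and only if it is algebraic over $\Q$.
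\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a noetherian scheme. The tensor product turns its algebraic $K$-theory into a commutative ring spectrum $\bK(X)$. With real coefficients this ring spectrum becomes a commutative differential graded algebra with cohomology $K_*(X)\otimes\R$. One calls $\bK(X)$ formal if this algebra is equivalent to its cohomology. In this case the cup product determines the whole real homotopy type.

Bunke and Tamme \cite[Section 6]{BT} proved formality for rings of integers in number fields, as an application of their multiplicative version of Beilinson's regulator. Here we ask how far this result extends. There are two natural classes to consider. The first consists of the smooth projective schemes, in analogy with the formality of compact K\"ahler manifolds \cite{DGMS}. The second consists of the fields.

Our main result, Theorem \ref{main}, says that in the first case all of higher $K$-theory is an obstruction. Let $X$ be connected and regular, with an ample line bundle, and let $b\in K_j(X)$, $j\ge1$, be any class of infinite order. We construct a smooth projective morphism $Y\to X$, a class $v\in K_0(Y)$, and divisors $D_1,\dots,D_r$ on $Y$ such that
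\[
v\cdot[\cO_{D_i}]=0\ ,\quad i=1,\dots,r\ ,
\]
but such that null-homotopies of these products cannot be chosen compatibly. In particular, $\bK(Y)$ is not formal. Additively $K_*(Y)$ is a finite sum of copies of $K_*(X)$, so the obstruction is purely multiplicative.

The construction has three steps. Multiplication with classes in negative $K$-theory turns $b$ into a virtual vector bundle on a reducible scheme $W$. This bundle is trivial in the $K$-theory of each component of $W$. We extend it to a smooth projective $X$-scheme containing $W$, and deform to the normal cone of one component after the other. Finally, we show that compatible null-homotopies on the resulting scheme would trivialize the bundle on all of $W$. The description of higher $K$-groups by bundles on singular schemes is an old idea, see Dayton and Weibel \cite{DW}. The new point is that the gluing data can be read off from the ring spectrum of a single smooth scheme.

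In Section \ref{sec:parshin} we draw the consequences. Parshin's conjecture predicts that the higher $K$-groups of smooth projective varieties over finite fields are torsion. We show that it holds if and only if all these varieties have formal $K$-theory. Over a number ring, and over a field which is not algebraic over a finite field, we get non-formal smooth projective schemes unconditionally.

In Section \ref{sec:fields} we settle the case of fields of characteristic zero. If $t$ is a transcendental element of such a field $F$, then for every $n\ge3$ the $n$-fold Massey product
\[
\langle\, 1+t+t^2+t^3,\ t,\ \dots,\ t,\ 1-t\,\rangle\subseteq K_{2n-2}(F)\otimes\R
\]
is defined and does not contain zero (Theorem \ref{massey}). Hence $\bK(F)$ is formal exactly if $F$ is algebraic over $\Q$. The proof uses that the regulator of \cite{BT} converts the vanishing of a Massey product of units into a flat connection with real monodromy.

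The case $j=1$ of our main result has precedents in Hodge theory. Carlson, Clemens and Morgan \cite{CCM} found non-split mixed Hodge structures on homotopy groups of projective manifolds. Placini, Stelzig and Zoller \cite{PSZ} found triple Aeppli--Bott--Chern--Massey products of divisors which are given by cross-ratios, and Magalh\~aes \cite{Ma} studies obstructions to formality in the mixed Hodge setting. Hu \cite{Hu} proves non-formality of integral motivic cochains by torsion obstructions, which vanish rationally. For Galois cochains of fields with finite coefficients we refer to Merkurjev and Scavia \cite{MS}. Massey products in Deligne cohomology were introduced by Deninger \cite{De}. Their link with polylogarithms, which we use in Section \ref{sec:fields}, is familiar from \cite{BD,BK}.

We do not prove a new case of Parshin's conjecture or of Beilinson's conjectures on the regulator. The formality question for fields of positive characteristic also remains open.

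\section{Formality and secondary products}

In this section we fix notation and describe the two obstructions to formality which will be used later.

\subsection{Basic definitions}

All schemes are noetherian and of finite Krull dimension. Products without a subscript are formed over $\Z$. We write $\bK$ for the non-connective $K$-theory of perfect complexes \cite{TT} and $\bKH$ for homotopy $K$-theory \cite{We}. Both are Zariski sheaves of commutative ring spectra and satisfy the projective bundle formula. There is a multiplicative map $\bK\to\bKH$, and it is an equivalence on regular schemes. Moreover, $\bKH$ satisfies \emph{closed descent} \cite{We,Ci}: if $S$ is the union of closed subschemes $S_0$ and $S_1$, then
\[
\bKH(S)\simeq\bKH(S_0)\times_{\bKH(S_0\cap S_1)}\bKH(S_1)\ .
\]

For a spectrum $A$ we set $A\Q:=A\wedge H\Q$ and $A\R:=A\wedge H\R$. We identify rational commutative ring spectra with commutative differential graded $\Q$-algebras \cite[Section 7.1.4]{HA}. The grading is cohomological, so that $\pi_m=H^{-m}$.

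\begin{ddd}[{see \cite[Section 6]{BT}}]
A commutative ring spectrum $A$ is formal if there is an equivalence of commutative ring spectra $A\R\simeq H(\pi_*(A\R))$ which is the identity on homotopy groups. Here $\pi_*(A\R)$ carries the zero differential.
\end{ddd}

The analogous condition over $\Q$ implies this one. Our non-formality results therefore hold with rational coefficients, too.

\subsection{Coherent annihilators}

Let $A$ be a commutative ring spectrum and $e=(e_1,\dots,e_r)$ a family in $\pi_0A$. We form the Koszul complex
\[
A[e]:=\fib(A\xrightarrow{e_1}A)\otimes_A\dots\otimes_A\fib(A\xrightarrow{e_r}A)\ .
\]
It comes with a map $A[e]\to A$.

\begin{ddd}
The coherent annihilator $\Ann^h(A;e)$ is the image of $\pi_0A[e]\to\pi_0A$.
\end{ddd}

For a map of commutative ring spectra $f\colon A\to B$ we have $A[e]\otimes_AB\simeq B[f(e)]$. Hence $f$ sends $\Ann^h(A;e)$ to $\Ann^h(B;f(e))$.

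\begin{lem}\label{ann}
Let $A$ be formal, and let $v,e_1,\dots,e_r\in\pi_0A$ satisfy $e_iv=0$ for all $i$. Then $v\in\Ann^h(A\R;e)$.
\end{lem}
\begin{proof}
Put $R:=\pi_0(A\R)$. Then $\pi_0(HR[e])$ is the zeroth Koszul cohomology of $R$, which is the ordinary annihilator of $e$. So it contains $v$. By formality there is a ring map $HR\to A\R$ inducing the identity on $\pi_0$, and we conclude by naturality.
\end{proof}

\begin{rem}
In a differential graded model, $v\in\Ann^h(A;e)$ means that there are cochains $v_I$ of degree $-|I|$, for $I\subseteq\{1,\dots,r\}$, such that $v_\emptyset$ represents $v$ and $dv_I=\sum_{i\in I}\pm e_iv_{I\setminus\{i\}}$. For $r=2$ this says that the triple Massey product $\langle e_1,v,e_2\rangle$ is defined and contains zero.
\end{rem}

\subsection{Massey products}

Let $A$ be a differential graded algebra, $n\ge3$, and $x_1,\dots,x_n\in H^{-1}(A)$. A \emph{complete system} for these classes is a family $c_{ab}\in A^{1-2(b-a)}$, $0\le a<b\le n$, such that
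\begin{equation}\label{system}
dc_{ab}=\sum_{a<k<b}c_{ak}c_{kb}\ ,\qquad [c_{a-1,a}]=x_a\ .
\end{equation}
If we omit $c_{0n}$ and its equation, we get the notion of a \emph{defining system}. The Massey product $\langle x_1,\dots,x_n\rangle\subseteq H^{2-2n}(A)$ consists of the classes of $\sum_kc_{0k}c_{kn}$ for all defining systems. It is natural in $A$ and invariant under quasi-isomorphisms \cite[Theorem 1.5]{May}. We call it \emph{essential} if it is non-empty and does not contain zero. This means that there is a defining system, but no complete system.

If the differential of $A$ vanishes and a defining system exists, then $x_ax_{a+1}=0$ for all $a$. We then get a complete system by setting $c_{ab}:=0$ for $b-a\ge2$. So essential Massey products obstruct formality.

\section{Higher $K$-theory as an obstruction to formality}

Throughout this section $X$ is a connected regular scheme with an ample line bundle. The goal is Theorem \ref{main}. Its three ingredients are prepared in the first three subsections.

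\subsection{From higher $K$-theory to bundles}\label{sec:W}

In $\bbP^2_\Z$ we consider the line $C_0:=\{y=0\}$, the conic $C_1:=\{xz=y^2\}$, and their union $C$. Both curves are isomorphic to $\bbP^1_\Z$. They meet transversally in the two disjoint sections $[1:0:0]$ and $[0:0:1]$. For every scheme $S$, closed descent gives an exact sequence
\begin{equation}\label{mv}
KH_m(S\times C_0)\oplus KH_m(S\times C_1)\to KH_m(S)^{2}\xrightarrow{\partial}KH_{m-1}(S\times C)\ .
\end{equation}

\begin{lem}\label{theta}
There is a class $\theta\in K_{-1}(C)$ which vanishes on $C_0$ and on $C_1$, and such that multiplication by $\theta$ is an injective map $KH_m(S)\to KH_{m-1}(S\times C)$ for all $S$ and $m$.
\end{lem}
\begin{proof}
For an open subscheme $U\subseteq C$ let $\Phi(U)$ be the fibre of
\[
\bK(U)\to\bK(U\cap C_0)\times_{\bK(U\cap C_0\cap C_1)}\bK(U\cap C_1)\ .
\]
This is a Zariski sheaf which vanishes away from $C_0\cap C_1$. Hence $\Phi(C)\simeq\Phi(U)$ for the affine neighbourhood $U:=\{x+z\ne0\}$ of $C_0\cap C_1$. Relative $K$-groups of rings satisfy excision in degrees $\le0$ \cite[XII, \S8]{Ba}. Therefore $\pi_m\Phi(C)=0$ for $m<0$, and the class $\partial(1,0)\in KH_{-1}(C)$ is the image of a class $\theta\in K_{-1}(C)$. It vanishes on both curves since $K_{-1}(\bbP^1_\Z)=0$.

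For $a\in KH_m(S)$ we have $a\cdot\theta=\pm\partial(a,0)$. By the projective bundle formula, the restrictions of a class on $S\times C_i$ to the two sections coincide. So the image of the first map in \eqref{mv} lies in the diagonal, and $\partial(a,0)=0$ implies $a=0$.
\end{proof}

We now fix $j\ge1$ and a class $b\in K_j(X)$ of infinite order. We set
\[
W:=X\times C^j\ ,\qquad w:=b\times\theta\times\dots\times\theta\in K_0(W)\ .
\]
The scheme $W$ is the union of the $r:=2^j$ closed subschemes $X\times C_{\epsilon_1}\times\dots\times C_{\epsilon_j}$, where $\epsilon_k\in\{0,1\}$. We denote them by $W_1,\dots,W_r$. By Lemma \ref{theta},
\begin{equation}\label{w}
w|_{W_i}=0\ \text{ for all $i$}\ ,\qquad w\ne0\ \text{ in }KH_0(W)\otimes\R\ .
\end{equation}

Let $\cO(1)$ be an ample line bundle on $X\times(\bbP^2)^j$. Its restriction to $W$ is ample, so that $w=[\cV_1]-[\cV_2]$ for vector bundles $\cV_1,\cV_2$ on $W$ \cite[Section 3]{TT}. For large $m$ the bundles $\cV_i(m)$ are generated by finitely many global sections. Since $W$ is connected, they are pulled back from the universal quotient bundles along a morphism $g\colon W\to G$, where $G$ is a product of two Grassmannians. The graph of $g$ is a closed immersion
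\[
W\hookrightarrow V:=X\times(\bbP^2)^j\times G\ .
\]
Let $v_0\in K_0(V)$ be the difference of the two universal quotient bundles, twisted by $\cO(-m)$. Then $v_0|_W=w$.

\subsection{Coordinate arrangements}

\begin{ddd}
Let $P$ be smooth and projective over $X$. A coordinate arrangement on $P$ is a finite set $\cA$ of closed subschemes which contains $P$, is closed under intersections, and has the following property. Every point of $P$ has an open neighbourhood with a smooth $X$-morphism to some $\bbA^N_X$, on which each member of $\cA$ is empty or the preimage of a coordinate subspace.
\end{ddd}

In particular, all members of $\cA$ are smooth and projective over $X$.

\begin{ddd}
A smooth projective $X$-scheme is called split if, for each of its connected components $Y$, the $K_*(X)$-module $K_*(Y)$ has a finite basis contained in $K_0(Y)$.
\end{ddd}

\begin{lem}\label{blowup}
Let $\cA$ be a coordinate arrangement on $P$, and let $Z\in\cA$ be nowhere dense. Let $P'\to P$ be the blow-up along $Z$, with exceptional divisor $D$, and write $A'$ for the strict transform of $A\in\cA$.
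\begin{enumerate}
\item We have $(A\cap B)'=A'\cap B'$ for all $A,B\in\cA$.
\item The scheme $P'$ is smooth and projective over $X$, and the subschemes $A'$ and $A'\cap D$ form a coordinate arrangement $\cA'$ on it.
\item If all members of $\cA$ are split, then so are all members of $\cA'$.
\end{enumerate}
\end{lem}
\begin{proof}
Blow-ups are projective, and blow-ups and strict transforms commute with flat base change. For the first two assertions we can thus work in $\bbA^N_X$ with $Z=\{x_1=\dots=x_c=0\}$. By symmetry it suffices to consider the chart with coordinates $x_a':=x_a/x_1$ for $2\le a\le c$ and $x_a':=x_a$ otherwise. Here $D=\{x_1'=0\}$. The strict transform of $\{x_a=0\mid a\in I\}$ is empty if $1\in I$, and it is $\{x_a'=0\mid a\in I\}$ otherwise. This proves (1) and (2).

A component of $A'$ is the blow-up of a component of $A$ along a union of components of $A\cap Z$. A component of $A'\cap D$ is a projective bundle over a component of $A\cap Z$. So (3) follows from the blow-up formula \cite{Th} and the projective bundle formula, both of which are $K_*(X)$-linear.
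\end{proof}

We apply this to
\[
P:=V\times(\bbP^1)^r\ .
\]
Let $t_i$ be the coordinate on the $i$-th factor $\bbP^1$, and let $H_i:=\{t_i=0\}\subset P$.

\begin{lem}\label{start}
The intersections of the subschemes $W_i\times(\bbP^1)^r$ and $H_i$ form a coordinate arrangement on $P$ whose members are split.
\end{lem}
\begin{proof}
Near $C$, the equations of $C_0$ and $C_1$ are coordinates on $\bbP^2$. Indeed, we can use $(y,z-y^2)$ on the chart $x=1$ and $(y,x-y^2)$ on the chart $z=1$. Next, $G$ is covered by affine spaces. If $z_a$ are the coordinates of one of them, then the functions $z_a\circ g$ extend locally to functions $g_a$ on $X\times(\bbP^2)^j$. Near a point of $W\times(\bbP^1)^r$, the equations of the two curves in the $j$ factors, the functions $z_a-g_a$, and the $t_i$ or $t_i^{-1}$ give the required coordinates. At all other points the $t_i^{\pm1}$ suffice. Every component of a member is a product of $X$ with projective spaces and Grassmannians, hence split.
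\end{proof}

\subsection{Detecting classes on the union}

Let $T_i\subseteq V\times\bbP^1$ be the closed subscheme defined by the product of the ideals of $V\times\{\infty\}$ and $W_i\times\bbP^1$. Thus
\[
T_i=(V\times\{\infty\})\cup(W_i\times\bbP^1)\ ,
\]
and away from $\infty$ it coincides with $W_i\times\bbA^1$. We define
\[
T:=T_1\times_V\dots\times_VT_r\subseteq P\ .
\]
Let $h:=1-[\cO(-1)]\in K_0(\bbP^1)$, and let $h_i$ be its pull-back from the $i$-th factor. We abbreviate $\bE:=\bKH\R$.

\begin{prop}\label{detect}
Let $u\in\pi_0\bE(V)$. If the pull-back of $u$ to $T$ lies in $\Ann^h(\bE(T);h_1,\dots,h_r)$, then $u|_W=0$.
\end{prop}
\begin{proof}
We work with presheaves on the category of $V$-schemes of finite type. For such a scheme $S$ we write $S_i:=S\times_VW_i$. For a presheaf of spectra $F$ we define
\[
(\rho_iF)(S):=\fib\big(F(S)\to F(S_i)\big)\ .
\]
This is functorial in $F$, and there is a natural map $\rho_iF\to F$. Closed descent and induction on $r$ show that
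\begin{equation}\label{rho}
(\rho_1\cdots\rho_r\bE)(V)\simeq\fib\big(\bE(V)\to\bE(W)\big)\ .
\end{equation}

We call a presheaf of $\bE$-modules $F$ \emph{good} if
\[
F(S)\otimes_{\bE(\Z)}\bE(\bbP^1)\to F(S\times\bbP^1)
\]
is an equivalence for all $S$. The presheaf $\bE$ is good. For a good $F$ we set
\[
(\kappa_iF)(S):=\fib\big(F(S\times_VT_i)\xrightarrow{h_i}F(S\times_VT_i)\big)\ .
\]
This is again a good presheaf of $\bE$-modules. Restriction along the section $\infty\colon V\to T_i$ induces a map $\kappa_iF\to F$.

We claim that this map factors through $\rho_iF\to F$. The $\bE(\Z)$-module $\bE(\bbP^1)$ is free on $1$ and $h$. Let $\beta\colon\bE(\bbP^1)\to\bE(\Z)$ be the module map with $\beta(1)=0$ and $\beta(h)=1$. Since $h^2=0$, the module maps $\beta\circ h$ and $\infty^*$ agree on the basis. We fix a homotopy between them. Let $\beta_F$ denote the composition
\[
F(S\times_VT_i)\to F(S_i\times\bbP^1)\simeq F(S_i)\otimes_{\bE(\Z)}\bE(\bbP^1)\xrightarrow{1\otimes\beta}F(S_i)\ .
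\]
The chosen homotopy identifies $\beta_F\circ h_i$ with the restriction to $S_i\times\{\infty\}$. It does not depend on $S$, so we obtain a commutative square
\[
\xymatrix{
F(S\times_VT_i)\ar[r]^{h_i}\ar[d]_{\infty^*}&F(S\times_VT_i)\ar[d]^{\beta_F}\\
F(S)\ar[r]&F(S_i)
}
\]
of presheaves in $S$. The induced map of horizontal fibres is the claimed factorization.

We apply the claim to $F=\kappa_{i+1}\cdots\kappa_r\bE$ for each $i$. This gives maps of presheaves over $\bE$
\[
\kappa_1\kappa_2\cdots\kappa_r\bE\to\rho_1\kappa_2\cdots\kappa_r\bE\to\dots\to\rho_1\rho_2\cdots\rho_r\bE\ .
\]
The value of the first presheaf at $V$ is the Koszul complex $\bE(T)[h_1,\dots,h_r]$. Its map to $\bE(V)$ is the canonical map to $\bE(T)$, followed by the restriction to $V\times\{\infty\}^r$. This restriction sends the pull-back of $u$ to $u$. By the assumption, $u$ therefore lifts to the spectrum \eqref{rho}, and hence $u|_W=0$.
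\end{proof}

\subsection{The non-formal scheme}

We set $Z_i:=(W_i\times(\bbP^1)^r)\cap H_i$ and define a tower
\[
Y:=P^{(r)}\to\dots\to P^{(1)}\to P^{(0)}:=P\ ,
\]
where $P^{(k)}$ is the blow-up of $P^{(k-1)}$ along the strict transform of $Z_k$. By Lemmas \ref{blowup} and \ref{start}, $Y$ is a split smooth projective $X$-scheme. Let $D_k\subset Y$ be the pull-back of the exceptional divisor of the $k$-th step. It is an effective Cartier divisor, and its projection to $V$ factors through $W_k$.

\begin{lem}\label{lift}
The inclusion $T\to P$ lifts to a morphism $\phi\colon T\to Y$ such that $\phi^{-1}(D_k)=T\cap H_k$ for all $k$. These subschemes are Cartier divisors on $T$.
\end{lem}
\begin{proof}
The open part $\{t_k\ne\infty\}$ of $T$ is the product of a scheme with the affine $t_k$-line. Hence $T\cap H_k$ is a Cartier divisor.

For $I\subseteq\{1,\dots,r\}$ let $P_I\subseteq P$ be the open subscheme on which $t_i\ne\infty$ for $i\in I$ and $t_i\neq0$ for $i\notin I$. These subschemes cover $P$. We set
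\[
\Sigma_I:=P_I\cap\bigcap_{i\in I}\big(W_i\times(\bbP^1)^r\big)\ .
\]
Then $T\cap P_I$ is a subscheme of $\Sigma_I$. Moreover, $\Sigma_I\cap Z_i=\Sigma_I\cap H_i$ for all $i$, both sides being empty for $i\notin I$.

We work over $P_I$ and show by induction on $k$ that the strict transform of $\Sigma_I$ in $P^{(k)}$ maps isomorphically to $\Sigma_I$ and meets the strict transform of $Z_i$, $i>k$, in $\Sigma_I\cap H_i$. Assume this for $k-1$. The $k$-th step blows up $\Sigma_I$ along the Cartier divisor $\Sigma_I\cap H_k$ and thus does not change it. For $i>k$ it does not change $\Sigma_I\cap H_i$ either, since $H_k$ also cuts out a Cartier divisor on this scheme. The assertion for $k$ now follows from Lemma \ref{blowup}(1).

Suppose that we have a lift $T\to P^{(k-1)}$ which agrees over each $P_I$ with this lift of $\Sigma_I$. Then the preimage of the $k$-th centre is the Cartier divisor $T\cap H_k$. By the universal property of the blow-up there is a unique further lift to $P^{(k)}$, and the exceptional divisor pulls back to $T\cap H_k$. By uniqueness it again agrees with the lifts of the $\Sigma_I$. After $r$ steps we obtain $\phi$.
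\end{proof}

\begin{theorem}\label{main}
Let $X$ be a connected regular scheme with an ample line bundle. The following conditions are equivalent:
\begin{enumerate}
\item The group $K_j(X)$ is torsion for every $j\ge1$.
\item The ring spectrum $\bK(Y)$ is formal for every split smooth projective $X$-scheme $Y$.
\end{enumerate}
More precisely, every class $b\in K_j(X)$, $j\ge1$, of infinite order gives rise to a split smooth projective $X$-scheme $Y$ and classes $v,e_1,\dots,e_r\in K_0(Y)$ such that
\[
e_1v=\dots=e_rv=0\ ,\qquad v\notin\Ann^h(\bK(Y)\R;e_1,\dots,e_r)\ .
\]
\end{theorem}
\begin{proof}
If (1) holds and $Y$ is split, then the homotopy of $\bK(Y)\R$ is concentrated in degree zero. This implies (2). By Lemma \ref{ann}, the converse follows from the last assertion.

Given $b$, let $Y$ be the scheme constructed above. Let $v\in K_0(Y)$ be the pull-back of $v_0$, and set
\[
e_k:=[\cO_{D_k}]=1-[\cO(-D_k)]\ .
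\]
The restriction of $v$ to $D_k$ is pulled back from $w|_{W_k}$, which vanishes by \eqref{w}. The projection formula thus gives $e_kv=0$.

Assume that $v\in\Ann^h(\bK(Y)\R;e_1,\dots,e_r)$. By Lemma \ref{lift}, the ring map
\[
\bK(Y)\R\to\bE(Y)\xrightarrow{\phi^*}\bE(T)
\]
sends $e_k$ to $h_k$, and it sends $v$ to the pull-back of $v_0$. This pull-back therefore lies in $\Ann^h(\bE(T);h_1,\dots,h_r)$. By Proposition \ref{detect}, the class $w=v_0|_W$ vanishes in $KH_0(W)\otimes\R$. This contradicts \eqref{w}.
\end{proof}

\section{Parshin's conjecture as a formality statement}\label{sec:parshin}

Parshin's conjecture for a finite field $k$ asserts that $K_j(X)$ is torsion for all $j\ge1$ and all smooth projective $k$-schemes $X$ (see e.g.~\cite{Ge}). It trivially implies that the ring spectra $\bK(X)$ are formal. Theorem \ref{main} shows that this seemingly much weaker consequence is the whole conjecture.

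\begin{theorem}
Let $k$ be a field.
\begin{enumerate}
\item If $k$ is finite, then Parshin's conjecture holds for $k$ if and only if $\bK(Y)$ is formal for every smooth projective $k$-scheme $Y$.
\item If $k$ is not algebraic over a finite field, then there is a split, rational, smooth projective $k$-variety $Y$ such that $\bK(Y)$ is not formal.
\end{enumerate}
\end{theorem}
\begin{proof}
For the non-trivial direction of (1) we apply Theorem \ref{main} to the connected smooth projective $k$-schemes. In case (2) the group $K_1(k)=k^\times$ has an element of infinite order, and we take $X=\Spec(k)$. The resulting variety is birational to a product of projective spaces and Grassmannians.
\end{proof}

In the same way we see that the formality theorem of \cite{BT} does not extend from number rings to smooth projective schemes over them.

\begin{kor}
Let $R$ be the ring of integers in a number field, for example $R=\Z$. Then there is a smooth projective $R$-scheme $Y$ such that $K_*(Y)$ is a finitely generated free $K_*(R)$-module and $\bK(Y)$ is not formal.
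\end{kor}
\begin{proof}
By Borel's theorem \cite{Bo}, the group $K_5(R)$ has positive rank.
\end{proof}

\section{Formality of the algebraic $K$-theory of fields}\label{sec:fields}

In this section we determine the fields of characteristic zero with formal $K$-theory. We write $[u]\in K_1$ for the class of a unit $u$. We fix $n\ge3$ and consider the units
\[
u_1:=1+t+t^2+t^3\ ,\qquad u_2=\dots=u_{n-1}:=t\ ,\qquad u_n:=1-t
\]
on the curve $U:=\Spec(\Q[t,t^{-1},(1-t^4)^{-1}])$.

\begin{theorem}\label{massey}
Let $F$ be a field of characteristic zero, and let $t\in F$ be transcendental over $\Q$. Then the Massey product $\langle[u_1],\dots,[u_n]\rangle$ is essential in $\bK(F)\R$.
\end{theorem}

We first construct a defining system, and then use the regulator to exclude complete systems.

\subsection{Higher Steinberg relations}

The following argument adapts the construction of the motivic polylogarithm by Beilinson and Deligne (see \cite{HW}).

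\begin{lem}\label{defined}
The classes $[u_1],\dots,[u_n]$ admit a defining system in $\bK(U)\Q$.
\end{lem}
\begin{proof}
Let $\Gm$ be the multiplicative group over $\Q$ and $\mu:=\Spec(\Q[t]/(t^4-1))$. Let $\Lambda$ be the exterior $\Q$-algebra on a generator $x$ of degree $-1$. The class $[t]$ determines an algebra map $\Lambda\to\bK(\Gm)\Q$. By the projection formula, the localization sequence
\begin{equation}\label{loc}
\bK(\mu)\Q\to\bK(\Gm)\Q\to\bK(U)\Q
\end{equation}
is a fibre sequence of $\Lambda$-modules.

For a differential graded $\Lambda$-module $M$ let $M^s$ be the complex $\prod_{m\ge0}Ms^m$ with differential $d-sx$, where $s$ has degree $2$. The functor $M\mapsto M^s$ is exact and preserves quasi-isomorphisms. Setting $s=0$ gives a natural map $M^s\to M$. Let $L\subseteq K_1(U)\otimes\Q$ be the image of $H^{-1}((\bK(U)\Q)^s)$. It consists of the classes $[y_0]$ for which there are cochains $y_1,y_2,\dots$ with
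\begin{equation}\label{polylog}
dy_m=xy_{m-1}\ ,\quad m\ge1\ .
\end{equation}
In particular, $L$ contains $[t]$ and is annihilated by $[t]$.

By the fundamental theorem of $K$-theory we have $\bK(\Gm)\Q\simeq\Lambda\otimes\bK(\Q)\Q$. The cohomology of $(\bK(\Gm)\Q)^s$ is therefore $x\cdot K_*(\Q)\otimes\Q$, which vanishes in degree zero. On $\mu$ the unit $t$ has finite order. Since $\Lambda$ is free, the map $\Lambda\to\bK(\mu)\Q$ factors up to homotopy through $\Q$. Hence $(\bK(\mu)\Q)^s\to\bK(\mu)\Q$ is surjective in cohomology. It now follows from \eqref{loc} that the divisor map $L\to K_0(\mu)\otimes\Q$ is surjective.

Let $u$ be $1-t$ or $1-t^4$. By what we have just shown, $[u]+c\in L$ for some $c\in\Q^\times\otimes\Q$. The Steinberg relation gives $[t][u]=0$, and so $[t]\,c=0$. The tame symbol at $t=0$ shows that $c=0$. Thus $[u_n]=[1-t]$ and $[u_1]=[1-t^4]-[1-t]$ belong to $L$.

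We choose solutions $(y_m)$ and $(z_m)$ of \eqref{polylog} with $[y_0]=[u_n]$ and $[z_0]=[u_1]$. For $0\le m\le n-2$ and $2\le a\le n-1$ we set
\[
c_{0,m+1}:=(-1)^mz_m\ ,\qquad c_{a-1,a}:=x\ ,\qquad c_{n-1-m,n}:=y_m\ ,
\]
and we let the remaining entries be zero. Since $x^2=0$ and $z_mx=-xz_m$, this is a defining system.
\end{proof}

\subsection{The regulator and flat connections}

We recall what we need from \cite[Sections 2.2, 2.4 and 4.1]{BT}. For a smooth complex variety $\Gamma$ let $\IDR_\C(p)(\Gamma)$ be the complex of smooth forms $\omega$ on $[0,1]\times\Gamma$ such that $\omega|_{0}$ is $(2\pi i)^p$ times a real form and $\omega|_1$ lies in the $p$-th step of the Hodge filtration. A $q$-form has degree $q-2p$. The wedge product makes
\[
\IDR_\C(\Gamma):=\prod_{p\ge0}\IDR_\C(p)(\Gamma)
\]
a commutative differential graded $\R$-algebra. Let $R$ be a regular finitely generated ring and $\Gamma\to\Spec(R\otimes\C)$ a morphism. The multiplicative regulator gives a map of commutative ring spectra
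\begin{equation}\label{reg}
\bK(R)\R\to H(\IDR_\C(\Gamma))\ .
\end{equation}
For a unit $u$, the component with $p=1$ of the image of $[u]$ is represented by a one-form whose restriction to $\{1\}\times\Gamma$ is $d\log u$. This holds for every representative, since the functions in $\IDR_\C(1)(\Gamma)$ vanish on $\{1\}\times\Gamma$.

Let $N$ be the group of complex unipotent upper triangular matrices $(g_{ab})_{0\le a,b\le n}$. Let $N_\R\subset N$ be the subgroup defined by $g_{ab}\in(2\pi i)^{b-a}\R$.

\begin{prop}\label{real}
Let $f_1,\dots,f_n\in R^\times$, and assume that their classes admit a complete system in $\bK(R)\R$. If $\Gamma$ is connected, then the equations
\begin{equation}\label{ode}
d\Psi_{ab}=d\log(f_{a+1})\,\Psi_{a+1,b}\ ,\quad 0\le a<b\le n\ ,
\end{equation}
have an $N$-valued solution $\Psi$ on the universal cover of $\Gamma$ whose monodromy transformations are of the form $\Psi\mapsto\Psi M$ with $M\in N_\R$.
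\end{prop}
\begin{proof}
By \eqref{reg} we get a complete system $(c_{ab})$ in $\IDR_\C(\Gamma)$. The $p$-th component of $c_{ab}$ is a form of degree $2(p-b+a)+1$. It therefore vanishes for $p<b-a$, and for $p=b-a$ it is a one-form $\Omega_{ab}$. The lowest component of \eqref{system} reads
\[
d\Omega=\Omega\wedge\Omega\ .
\]
So $d-\Omega$ is a flat connection on $[0,1]\times\Gamma$. Let $\Psi$ be the solution of $d\Psi=\Omega\Psi$ on the universal cover which equals $1$ at some point over $\{0\}\times\Gamma$. On $\{0\}\times\Gamma$ the form $\Omega$ has values in the Lie algebra of $N_\R$. Hence the monodromy of $\Psi$ lies in $N_\R$.

On $\{1\}\times\Gamma$ we have $\Omega_{a-1,a}=d\log f_a$. The other entries of $\Omega$ vanish there, because the second step of the Hodge filtration contains no non-zero one-forms. The restriction of $\Psi$ to this end thus solves \eqref{ode}.
\end{proof}

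\begin{proof}[Proof of Theorem \ref{massey}]
A defining system exists by Lemma \ref{defined}. Assume that there is a complete system in $\bK(F)\R$.

The field $F$ is the filtered union of its finitely generated subrings $R$ which are smooth over $\Z$ and contain $t$, $t^{-1}$ and $(1-t^4)^{-1}$. Now $K$-theory commutes with filtered colimits, and a complete system involves only finitely many elements and equations. So it exists already for one of these rings $R$. Since $t$ is transcendental, there is a smooth connected curve $\Gamma\to\Spec(R\otimes\C)$ on which $t$ is not constant. We apply Proposition \ref{real} with $f_a=u_a$.

The equations \eqref{ode} are pulled back along $t\colon\Gamma\to U(\C)$. We can therefore view $\Psi$ as a solution on the universal cover of $U(\C)$. The image of $\pi_1(\Gamma)$ in $\pi_1(U(\C))$ has finite index. If a positive power of $M\in N$ lies in $N_\R$, then so does $M$, as one sees by taking logarithms. Hence the whole monodromy of $\Psi$ on $U(\C)$ lies in $N_\R$.

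Put $m:=n-1$, and let $\zeta\in\{i,-1\}$. The function $u_1$ has a simple zero at $\zeta$, while $u_2,\dots,u_n$ are invertible there. For any branch of $\Psi$, the entries $\Psi_{ab}$ with $a\ge1$ are thus holomorphic at $\zeta$. A small loop around $\zeta$ adds $2\pi i\,\Psi_{1b}(\zeta)$ to $\Psi_{0b}$, so its monodromy matrix has $M_{0n}=2\pi i\,\Psi_{1n}(\zeta)$. We conclude that
\begin{equation}\label{value}
\Psi_{1n}(\zeta)\in(2\pi i)^m\R
\end{equation}
for every branch.

We now restrict to the universal cover of the punctured unit disc. Integrating \eqref{ode} successively we find
\[
\Psi_{1n}(t)=-\Li_m(t)+(2\pi i)^m\,q\Big(\frac{\log t}{2\pi i}\Big)\ ,\qquad\Li_m(t)=\sum_{k\ge1}\frac{t^k}{k^m}\ ,
\]
where $q$ is a complex polynomial. At the points over $i$ and $-1$, the argument of $q$ runs through $\frac14+\Z$ and $\frac12+\Z$, respectively. By \eqref{value}, the polynomial function $\Im q$ on $\R$ takes the value $\Im(\Li_m(\zeta)/(2\pi i)^m)$ on the coset belonging to $\zeta$. It is therefore constant, and
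\[
\Li_m(i)-\Li_m(-1)\in i^m\R\ .
\]
For even $m$ this is false, since $\Li_m(-1)$ is real and
\[
\Im\Li_m(i)=\sum_{k\ge0}\frac{(-1)^k}{(2k+1)^{m}}>0\ .
\]
For odd $m$ it is false, since $\Re\Li_m(i)=2^{-m}\Li_m(-1)$ and $\Li_m(-1)\neq0$. So there is no complete system.
\end{proof}

\subsection{The classification}

\begin{theorem}
Let $F$ be a field of characteristic zero. Then $\bK(F)$ is formal if and only if $F$ is algebraic over $\Q$. If $F$ is not algebraic, then $\bK(S)$ is not formal for any non-empty $F$-scheme $S$.
\end{theorem}
\begin{proof}
Let $t\in F$ be transcendental. The Massey product of Theorem \ref{massey} has a defining system in $\bK(S)\R$ by Lemma \ref{defined}. It has no complete system, since it has none over a residue field of $S$. Hence $\bK(S)$ is not formal.

Now let $F$ be algebraic. Borel's theorem \cite{Bo}, the localization sequence, and passage to the colimit over number fields show that $K_{2m}(F)\otimes\Q=0$ for $m>0$. So the fibre of the truncation $\bK(F)\Q\to H\Q$ is a non-unital commutative algebra whose cohomology lies in odd degrees. In its minimal $C_\infty$-model \cite[Chapters 10 and 11]{LV} the $k$-ary operation has degree $2-k$. Applied to $k$ odd classes it yields a class of even degree, and therefore it vanishes. Thus this algebra is equivalent to its cohomology with the zero product. Adjoining the unit and extending scalars to $\R$, we see that $\bK(F)$ is formal.
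\end{proof}

In particular, the $K$-theory of a non-empty complex variety is never formal. The argument uses only Massey products, so this remains true if one forgets commutativity and asks for formality as an associative ring spectrum.

\end{document}
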